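\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newenvironment{proof}{\noindent\emph{Proof:} }{\hspace*{5mm}$\Box$\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RM}{\mathcal{RM}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wl}{\mathrm{w}_L}
\newcommand{\kip}[2]{\langle #1,#2\rangle_{\otimes N}}

\begin{document}

\title{A polynomial description of the $\Z_4$-linear Reed-Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quaternary Reed-Muller codes $\RM_s(r,m)$ of Pujol, Rif\`a and Solov'eva are defined by two recursive constructions. It is shown that $\RM_s(r,m)$ consists of the polynomials over $\Z_4$ of degree at most $r$ in $m-1$ Boolean variables whose coefficients of degree $r$ satisfy explicit conditions, each involving at most two coefficients. This gives a short proof that, for every $s$, these codes have the size, the minimum distance, the inclusions and the duality of the binary Reed-Muller family.
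\end{abstract}

\section{Introduction}

Nechaev \cite{N89} and Hammons, Kumar, Calderbank, Sloane and Sol\'e \cite{Ham} found that some of the best nonlinear binary codes are images of linear codes over $\Z_4$. The Reed-Muller code $RM(r,m)$ is such an image for $r\in\{0,1,2,m-1,m\}$ \cite{Ham}, and for no other order \cite{Hou}. Its parameters, however, can always be attained. Davis and Jedwab \cite{DJ} attained them with the code $ZRM_4(r,m-1)$, spanned by the monomials of degree less than $r$ in $m-1$ Boolean variables and twice the monomials of degree $r$ (see also \cite{Sch}). Solov'eva \cite{Sol05} attained them with the Plotkin construction. For the orders $1$ and $m-2$, all $\Z_4$-linear codes with these parameters were classified by Krotov \cite{Kro}.

In \cite{PRS}, Pujol, Rif\`a and Solov'eva introduced the BQ-Plotkin construction and used it to build families $\RM_s(r,m)$, $0\le s\le\lfloor\frac{m-1}{2}\rfloor$, that contain Krotov's codes. Their main theorem says that each family has the parameters, the inclusions and the duality of the binary one. They follow each property separately through the recursion. The distance needs a case analysis of the new construction, the inclusions need four simultaneous invariants, and the duality needs three inductions, one of them for an auxiliary orthogonality relation. The families were studied further in \cite{PPV,Sol21}, and $\Z_2\Z_4$-additive analogues were given in \cite{PRR}. We know of no other proof of the theorem, and it is natural to ask whether its assertions have a common explanation.

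In this paper we solve the recursion, by a single induction, and read all the properties from the solution. The code $\RM_s(r,m)$ contains every polynomial of degree less than $r$. In degree $r$, some coefficients are required to be even and the others are matched in couples of the form $(a,2a)$. A nonzero couple always contains a $2$, which gives the distance. The product of $(a,2a)$ with a reversed couple $(2b,b)$ is $4ab=0$, which gives the duality.

The polynomial language comes from \cite{DJ}, and for $s=0$ our description is the definition of $ZRM_4(r,m-1)$. For $r=1$ it amounts to Krotov's generator matrices. We bound weights by Reed's disjoint check sums \cite{Reed}, which were used over $\Z_{2^h}$ in \cite{PJ}, and we compute inner products from the top coefficient of a product, as in the binary case \cite[Ch.~13]{Mac}. The new ingredient is the matching of coefficients. From \cite{PRS} we use only the definitions.

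Section~\ref{sec:constr} recalls the constructions and fixes the notation. Section~\ref{sec:rm} gives the polynomial description, the size and the minimum distance. Section~\ref{sec:dual} proves the duality and ends with the full theorem. Section~\ref{sec:concl} contains some final remarks.

\section{Constructions of quaternary codes}\label{sec:constr}

\subsection{Quaternary codes}

Throughout, $m\ge1$, $N=2^{m-1}$, $n=2^m$ and $0\le s\le\lfloor\frac{m-1}{2}\rfloor$. A \emph{quaternary linear code} is a subgroup of $\Z_4^N$. The elements $0,1,2,3$ have Lee weights $0,1,2,1$, and the Lee weight $\wl$ of a word is the sum of the weights of its entries. Note that $\wl(\pm a\pm b)\le\wl(a)+\wl(b)$. The Gray map replaces $0,1,2,3$ by $00,01,11,10$. It is an isometry from $\Z_4^N$ with the Lee metric onto $\Z_2^n$ with the Hamming metric. We write $\mathbf0$ and $\mathbf2$ for the constant words with entries $0$ and $2$.

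Let $K_N$ be the $(m-1)$-fold Kronecker power of $\mathrm{diag}(1,-1)$, with $K_1=(1)$. The \emph{Kronecker inner product} of \cite{PRS} is $\kip fg=fK_Ng^t$, and dual codes refer to it unless we say otherwise. Since $K_N$ is invertible, the usual relation $|\mathcal C|\,|\mathcal C^\perp|=4^N$ holds for every quaternary linear code $\mathcal C$.

\subsection{The Plotkin and BQ-Plotkin constructions}

Let $\G$ be a quaternary matrix without zero rows. Deleting its rows of order two gives a matrix $\hat\G$. Replacing each $2$ by $1$ in those rows gives a matrix $\G'$. All rows of $\hat\G$ and of $\G'$ have order four.

\begin{defi}[\cite{PRS}]\label{def:rm}
The code $\RM_s(r,m)$ is generated by the following matrix $\G_s(r,m)$ with $N$ columns. It has no rows if $r<0$, it is the single row $\mathbf2$ if $r=0$, and it is the identity matrix if $r\ge m$. For $0<r<m$ and $m>2s+1$ it is given by the \emph{Plotkin construction}
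\begin{equation}\label{eq:pc}
\begin{pmatrix}\G_r&\G_r\\0&\G_{r-1}\end{pmatrix},
\qquad \G_j=\G_s(j,m-1).
\end{equation}
For $0<r<m$ and $m=2s+1$ it is given by the \emph{BQ-Plotkin construction}
\begin{equation}\label{eq:bq}
\begin{pmatrix}
\G_r&\G_r&\G_r&\G_r\\
0&\G'_{r-1}&2\G'_{r-1}&3\G'_{r-1}\\
0&0&\hat\G_{r-1}&\hat\G_{r-1}\\
0&0&0&\G_{r-2}
\end{pmatrix},
\qquad \G_j=\G_{s-1}(j,m-2).
\end{equation}
\end{defi}

For $r=m-1$, the matrix (\ref{eq:bq}) is the one chosen in \cite{PRS} to generate the even code. That it does so is part of Theorem~\ref{theo:main}.

\subsection{Words as polynomials}

Number the coordinates from $0$ to $N-1$, and identify the coordinate $\sum_i p_i2^{i-1}$ with the point $p=(p_1,\dots,p_{m-1})\in\{0,1\}^{m-1}$. A word is then a function $f:\{0,1\}^{m-1}\to\Z_4$. The diagonal entry of $K_N$ at $p$ is $(-1)^{|p|}$, where $|p|$ is the number of ones in $p$.

Let $V=\{z_1,\dots,z_{m-1}\}$ be the set of variables, where $z_i(p)=p_i\in\Z_4$. For $S\subseteq V$, let $z^S$ be the product of the variables in $S$, so that $z^Sz^T=z^{S\cup T}$. The table of values of these monomials is triangular with ones on the diagonal. Hence every word has a unique expression
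$$
f=\sum_{S\subseteq V}f_S\,z^S,\qquad f_S\in\Z_4 .
$$
Its degree is the largest $|S|$ with $f_S\ne0$, and $\deg\mathbf0=-\infty$.

\begin{lemm}\label{lemm:sum}
If $f$ is a polynomial in a set $W$ of $\ell\ge0$ Boolean variables, then
$$
\sum_{p\in\{0,1\}^\ell}(-1)^{|p|}f(p)=(-1)^\ell f_W .
$$
\end{lemm}

\begin{proof}
By linearity we may take $f=z^S$. The sum is then a product, with a factor $-1$ for each variable in $S$ and a factor $1-1=0$ for each variable outside $S$.
\end{proof}

\section{Quaternary Reed-Muller codes}\label{sec:rm}

\subsection{The polynomial description}

Group the first $2s$ variables into the \emph{pairs} $(x_i,y_i)=(z_{2i-1},z_{2i})$, $1\le i\le s$. A set $S\subseteq V$ \emph{splits} a pair if it contains exactly one of its members, and $S$ is \emph{balanced} if it splits no pair. If $S$ is not balanced, let $(x_i,y_i)$ be the first pair that it splits. We call $S$ an \emph{$x$-set} if $x_i\in S$ and a \emph{$y$-set} if $y_i\in S$, and we write $S^*$ for the set obtained from $S$ by exchanging $x_i$ and $y_i$. So there are three \emph{kinds} of sets, and the involution $S\mapsto S^*$ matches the $x$-sets with the $y$-sets of the same size.

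\begin{defi}\label{def:P}
For a subgroup $E$ of $\Z_4$ and an integer $r$, let $\cP^E_s(r,m)$ be the code of all $f$ with $\deg f\le r$ such that, for every $S\subseteq V$ with $|S|=r$,
\begin{equation}\label{eq:cond}
f_S\in E\ \text{ if $S$ is balanced},\qquad
f_{S^*}=2f_S\ \text{ if $S$ is an $x$-set}.
\end{equation}
\end{defi}

For example, $\cP_2^{2\Z_4}(2,5)$ is generated by
$$
1,\ x_1,\ y_1,\ x_2,\ y_2,\quad (x_1+2y_1)x_2,\ (x_1+2y_1)y_2,\quad 2x_1y_1,\ 2x_2y_2 .
$$
The three subgroups of $\Z_4$ correspond to the three matrices in the BQ-Plotkin construction. Accordingly, we write $\G^E$ for $\hat\G$, $\G$ and $\G'$ when $E$ is $0$, $2\Z_4$ and $\Z_4$, respectively.

\begin{theo}\label{theo:poly}
For every integer $r$ and every subgroup $E$ of $\Z_4$, the matrix $\G_s(r,m)^E$ generates $\cP_s^E(r,m)$. In particular,
$$
\RM_s(r,m)=\cP_s^{2\Z_4}(r,m).
$$
\end{theo}

\begin{proof}
Both codes are zero for $r<0$, both consist of the constants in $E$ for $r=0$, and both are the whole space for $r\ge m$. This covers $m=1$. Let $0<r<m$ and use induction on $m$. Write $\cP_j^E$ for the code generated by $\G_j^E$, where $\G_j$ is as in (\ref{eq:pc}) or (\ref{eq:bq}). By the induction hypothesis, it is described by Definition~\ref{def:P} in the old variables.

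In the Plotkin case, write $f=a+z_{m-1}b$, with $a,b$ polynomials in the old variables. By (\ref{eq:pc}), $f$ is in the span of $\G_s(r,m)^E$ if and only if $a\in\cP_r^E$ and $b\in\cP_{r-1}^E$. The variable $z_{m-1}$ belongs to no pair, so adjoining it to a set preserves the kind and commutes with $*$. Hence the same two conditions express that $f\in\cP_s^E(r,m)$.

In the BQ-Plotkin case, the new variables are the last pair $(x,y)=(x_s,y_s)$. On the four blocks of coordinates, the functions $1$, $x+2y$, $y$ and $xy$ take the values
$$
(1,1,1,1),\quad(0,1,2,3),\quad(0,0,1,1),\quad(0,0,0,1).
$$
Every word can be written uniquely as
$$
f=a+(x+2y)b+yc+xyd=a+xb+y(2b+c)+xyd,
$$
with $a,b,c,d$ polynomials in the old variables. The two middle block rows of (\ref{eq:bq}) contain no row of order two, so passing to $\G_s(r,m)^E$ only replaces $\G_r$ and $\G_{r-2}$ by $\G_r^E$ and $\G_{r-2}^E$. Hence $f$ is in the span of $\G_s(r,m)^E$ if and only if
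\begin{equation}\label{eq:abcd}
a\in\cP_r^E,\qquad b\in\cP_{r-1}^{\Z_4},\qquad c\in\cP_{r-1}^{0},\qquad d\in\cP_{r-2}^E .
\end{equation}

We compare this with Definition~\ref{def:P}. The bound $\deg f\le r$ is equivalent to the four degree bounds in (\ref{eq:abcd}). Adjoining both $x$ and $y$ to a set, or neither, preserves the kind and commutes with $*$. So, on the sets that do not split $(x,y)$, the conditions (\ref{eq:cond}) are those on $a$ and $d$ in (\ref{eq:abcd}). The remaining sets of size $r$ are $T\cup\{x\}$ and $T\cup\{y\}$, where $T$ is a set of $r-1$ old variables. Their coefficients in $f$ are $b_T$ and $2b_T+c_T$.
\begin{itemize}
\item If $T$ is balanced, then $T\cup\{x\}$ is an $x$-set matched with $T\cup\{y\}$. The condition is $2b_T+c_T=2b_T$, that is, $c_T=0$.
\item If $T$ is not balanced, then adjoining $x$ or $y$ preserves its kind and commutes with $*$, because $(x,y)$ is the last pair. For each $x$-set $T$, the conditions are $b_{T^*}=2b_T$ and $2b_{T^*}+c_{T^*}=2(2b_T+c_T)$, that is, $b_{T^*}=2b_T$ and $c_{T^*}=2c_T$.
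\end{itemize}
These are exactly the conditions on $b$ and $c$ in (\ref{eq:abcd}).
\end{proof}

From here on $E=2\Z_4$, and the recursion is no longer needed.

\subsection{Size and minimum distance}

\begin{prop}\label{prop:size}
For $0\le r\le m$, the code $\RM_s(r,m)$ contains $\RM_s(r-1,m)$ and has $2^k$ codewords, where $k=\sum_{i=0}^r\binom mi$.
\end{prop}

\begin{proof}
Every word of degree less than $r$ satisfies (\ref{eq:cond}), which gives the inclusion. Each coefficient of degree less than $r$ can be chosen in four ways. In degree $r$ there are two choices for each balanced set and four for each couple $\{S,S^*\}$. By Pascal's rule,
$$
k=2\sum_{i=0}^{r-1}\binom{m-1}{i}+\binom{m-1}{r}=\sum_{i=0}^r\binom mi .
$$
\end{proof}

\begin{prop}\label{prop:dist}
For $0\le r\le m$, the minimum Lee distance of $\RM_s(r,m)$ is $2^{m-r}$.
\end{prop}

\begin{proof}
Let $f$ be a nonzero codeword, of degree $t\le r$, and let $|S|=t$. Fixing the variables outside $S$ partitions the coordinates into $2^{m-1-t}$ subcubes. On each of them the coefficient of $z^S$ is still $f_S$, since no monomial of $f$ properly contains $z^S$. By Lemma~\ref{lemm:sum}, $f_S$ is a signed sum of the entries of $f$ on each subcube. Therefore
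$$
\wl(f)\ge 2^{m-1-t}\,\wl(f_S).
$$

If $t<r$, any $S$ with $f_S\neq0$ gives $\wl(f)\ge2^{m-r}$. If $t=r$, we get the same bound because some coefficient of degree $r$ equals $2$. This is clear when all these coefficients are even. If one of them, $f_S$, is odd, then (\ref{eq:cond}) forces $S$ to be an $x$-set, and $f_{S^*}=2$.

The bound is attained by $\mathbf2$ for $r=0$, and by any monomial of degree $r-1$ for $r\ge1$.
\end{proof}

\section{Duality}\label{sec:dual}

\begin{theo}\label{theo:dual}
For $-1\le r\le m$, the codes $\RM_s(r,m)$ and $\RM_s(m-1-r,m)$ are dual to each other.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:size}, the product of their sizes is $2^{2^m}=4^N$, so it is enough to prove orthogonality. Let $f\in\RM_s(r,m)$ and $g\in\RM_s(m-1-r,m)$. By Lemma~\ref{lemm:sum} and the degree bounds,
$$
(-1)^{m-1}\kip fg=(fg)_V=\sum_{S\cup T=V}f_S\,g_T=\sum_{|S|=r}f_S\,g_{V\setminus S}.
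$$
A set and its complement split the same pairs. If $S$ is balanced, so is $V\setminus S$, and the term of $S$ is a product of two even elements, hence zero. The other terms come in couples $\{S,S^*\}$, with $S$ an $x$-set. For such a couple, $U=V\setminus S^*$ is an $x$-set and $U^*=V\setminus S$. By (\ref{eq:cond}), the two terms add up to
$$
f_S\,g_{U^*}+f_{S^*}\,g_U=2f_S\,g_U+2f_S\,g_U=0 .
$$
\end{proof}

We can now collect the assertions of the main theorem of \cite{PRS}.

\begin{theo}\label{theo:main}
Let $m\ge1$ and $0\le s\le\lfloor\frac{m-1}{2}\rfloor$. The quaternary linear codes $\RM_s(r,m)$, $0\le r\le m$, satisfy the following.
\begin{enumerate}
\item Their binary length is $n=2^m$.
\item The minimum distance of $\RM_s(r,m)$ is $2^{m-r}$.
\item The size of $\RM_s(r,m)$ is $2^k$, with $k=\sum_{i=0}^r\binom mi$.
\item They form a chain
$$
\{\mathbf0,\mathbf2\}=\RM_s(0,m)\subset\RM_s(1,m)\subset\dots\subset\RM_s(m,m)=\Z_4^N,
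$$
in which $\RM_s(m-1,m)$ is the code of all words of even Lee weight.
\item The Gray image of $\RM_s(1,m)$ is a Hadamard code, and that of $\RM_s(m-2,m)$ is an extended perfect code.
\item $\RM_s(r,m)^\perp=\RM_s(m-1-r,m)$ for $-1\le r\le m$.
\end{enumerate}
\end{theo}

\begin{proof}
Definition~\ref{def:rm}, Propositions~\ref{prop:size} and~\ref{prop:dist} and Theorem~\ref{theo:dual} give everything except the even code and item 5.

By duality, $\RM_s(m-1,m)$ consists of the words orthogonal to $\mathbf2$. These are the words with an even number of odd entries, that is, of even Lee weight.

The Gray image of $\RM_s(1,m)$ has $2n$ words and minimum distance $n/2$. It is closed under complementation, since the code contains $\mathbf2$. Hence two distinct words that are not complementary are at distance exactly $n/2$, and one word from each complementary pair gives the rows of a Hadamard matrix.

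For $m\ge2$, the Gray image of $\RM_s(m-2,m)$ has $2^{n-1}/n$ words, all of even weight, and minimum distance $4$. Deleting one coordinate gives a single-error-correcting code of length $n-1$ that meets the sphere-packing bound, and the deleted coordinate is its parity check. For $m=1$ the image is $\{00\}$, the extension of the trivial perfect code of length one.
\end{proof}

The version for the standard inner product, also stated in \cite{PRS}, follows at once. Since $\kip fg=(fK_N)g^t$, the standard dual of $\RM_s(m-1-r,m)$ is $\RM_s(r,m)K_N$. This code is obtained from $\RM_s(r,m)$ by changing the signs of some coordinates, the same ones for every $r$.

\section{Conclusion}\label{sec:concl}

The codes $\RM_s(r,m)$ are determined by the conditions (\ref{eq:cond}) on the coefficients of degree $r$. The parameter $s$ only decides which monomials are matched, and the arguments for the size, the distance and the duality are the same for every $s$.

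Two more facts can be read from the description. First, the proof of Theorem~\ref{theo:poly} allows the Plotkin and BQ-Plotkin steps to be applied in any order, since each step adds either an unpaired variable or a last pair. Changing the order only renumbers the variables. This permutes the coordinates and preserves $K_N$, so Theorem~\ref{theo:main} holds for every order. Second, $\RM_s(r,m)\cong\Z_2^\gamma\times\Z_4^\delta$, where $\gamma+2\delta=k$ and $\gamma$ is the number of balanced sets of size $r$. Thus $\gamma$ is the coefficient of $X^r$ in $(1+X^2)^s(1+X)^{m-1-2s}$, in agreement with the tables of \cite{PRS}.

It would be interesting to find a similar description of the $\Z_2\Z_4$-additive families of \cite{PRR}.

\end{document}
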